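\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of superlensing using complementary media for electromagnetic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
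\maketitle

\begin{abstract}
We give a short proof of H.-M.~Nguyen's theorem that a lens made of complementary media magnifies an arbitrary object for the Maxwell equations. The lens is the pull-back of the magnified object by a single folding map, and the effect of the loss is estimated by one energy inequality and one use of reciprocity. The proof needs no compactness criterion in $H(\curl)$, no trace theory, and no regularity of the object. We also revisit the companion result on reflecting complementary media.
\end{abstract}

\section{Introduction}

A negative index material (NIM) is a medium whose permittivity and permeability are both negative. Veselago \cite{Veselago} predicted that a slab of such a material focuses light, and Shelby, Smith, and Schultz \cite{SSS} realized a NIM in the laboratory. Superlenses, which also restore details below the wavelength, go back to Nicorovici, McPhedran, and Milton \cite{NMM} and to Pendry \cite{Pendry}; a spherical one was designed by Ramakrishna and Pendry \cite{RP}. Nguyen proved that suitably modified lenses magnify an arbitrary object, first for acoustic waves \cite{Ng-acoustic} and then for electromagnetic waves \cite{Ng}. The purpose of this paper is to give a short proof of the latter theorem.

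We recall the lens of \cite{Ng}. The object occupies the ball $B_{r_0}$ and is described by two real, symmetric, bounded, uniformly elliptic matrix-valued functions $\eps_O,\mu_O$, which we only assume to be measurable. Given a magnification $m>1$ and a parameter $\alpha>1$, set
\[
r_1=m^{1-1/\alpha}r_0,\qquad r_2=mr_0,\qquad r_3=mr_1,\qquad F(x)=r_2^\alpha x/|x|^\alpha .
\]
For a diffeomorphism $\mathcal T$ and a matrix-valued function $a$, write $\mathcal T_*a=\big(\nabla\mathcal T\,a\,\nabla\mathcal T^{T}/\det\nabla\mathcal T\big)\circ\mathcal T^{-1}$. With a loss $\delta\ge0$, the object and the lens form the medium
\begin{equation}\label{lens}
(\eps_\delta,\mu_\delta)=\begin{cases}
(\eps_O,\mu_O)&\text{in }B_{r_0},\\
(mI,mI)&\text{in }B_{r_1}\setminus B_{r_0},\\
(F^{-1}_*I+i\delta I,\ F^{-1}_*I+i\delta I)&\text{in }B_{r_2}\setminus B_{r_1},\\
(I,I)&\text{in }\R^3\setminus B_{r_2}.
\end{cases}
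\end{equation}
The matrix $F^{-1}_*I$ is negative because $\det\nabla F<0$. The magnified object is the medium
\begin{equation}\label{magnified}
(\hat\eps,\hat\mu)(x)=\begin{cases}
\big(m^{-1}\eps_O(x/m),\ m^{-1}\mu_O(x/m)\big)&\text{in }B_{r_2},\\
(I,I)&\text{in }\R^3\setminus B_{r_2}.
\end{cases}
\end{equation}
Fix $k>0$. We consider solutions $(E,H)\in[H_{\loc}(\curl,\R^3)]^2$ of
\begin{equation}\label{Maxwell}
\nabla\times E=ik\mu H,\qquad \nabla\times H=-ik\eps E+j\qquad\text{in }\R^3
\end{equation}
that are \emph{outgoing}, meaning that $E\times x+rH=O(1/r)$ as $r=|x|\to\infty$.

\begin{theorem}\label{thm-lens}
Let $\delta>0$, $R_0>r_3$, and $j\in[L^2(\R^3)]^3$ with $\supp j\subset B_{R_0}\setminus B_{r_3}$. System \eqref{Maxwell} has an outgoing solution $(E_\delta,H_\delta)$ for the medium \eqref{lens} and an outgoing solution $(\hat E,\hat H)$ for the medium \eqref{magnified}. Both are unique outside $B_{r_3}$, and, for every $R>r_3$,
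\begin{equation}\label{main}
\|(E_\delta,H_\delta)-(\hat E,\hat H)\|_{H(\curl,B_R\setminus B_{r_3})}\le C_R\,\delta\,\|j\|_{L^2},
\end{equation}
with $C_R$ independent of $\delta$ and $j$. In particular, $(E_\delta,H_\delta)\to(\hat E,\hat H)$ in $[H_{\loc}(\curl,\R^3\setminus B_{r_3})]^2$ as $\delta\to0$.
\end{theorem}

This contains \cite[Theorem 1]{Ng}, where the bound is $C_R\delta^{1/2}\|j\|_{L^2}$. That paper works with $0<\delta<1$; the range $\delta\geq1$ is covered by Remark~\ref{rem-large}. It also assumes the coefficients to be piecewise $C^1$, in which case the solutions are unique in all of $\R^3$ (see Section~\ref{sect-RCM}).

The rate $\delta$ is not new. Nguyen obtained it for acoustic waves in \cite[Theorem 2.1]{Ng-survey} and for the Maxwell equations with piecewise $C^1$ coefficients in \cite[Proposition 2.1]{Ng-invisibility}. These are the closest works that we know. The analysis of the Maxwell equations in \cite{Ng,Ng-invisibility} rests on a stability estimate for the lossy problem. That estimate is derived from estimates for an interior Cauchy problem and an exterior boundary value problem, which in turn use the trace theory of $H(\curl)$, a compactness criterion proved in \cite{Ng}, and unique continuation. The later papers \cite{Ng-survey,Ng-invisibility} add the technique of removing localized singularities, in which the lossy field is reflected twice and the pieces are glued together.

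Our point is that no such stability estimate is needed. Folding the field of the magnified object gives a lossless solution. The energy inequality shows that, in the NIM shell, the lossy solution is no larger in $L^2$ than the lossless one. Reciprocity, applied with a second folded solution, then expresses the exterior error as $\delta$ times an integral over the shell. The existence of the solutions is obtained from Fredholm's alternative.

The individual ingredients are known. The description of a superlens as a folding of space is due to Leonhardt and Philbin \cite{LP}; see also \cite{MNMCJ}. The lossless solution is the one constructed by two reflections in \cite{Ng}. Reciprocity is Lorentz's, and we use it in the manner of the Aubin--Nitsche duality argument. The existence proof is a version of the classical volume integral equation method; see \cite{CDS,KL}.

The paper has three further sections. Section~\ref{sect-fold} proves \eqref{main} for folded media of any shape, and Section~\ref{sect-lens} checks that the lens is such a medium. Section~\ref{sect-RCM}, on which Theorem~\ref{thm-lens} does not depend, treats the result on reflecting complementary media in \cite[Theorem 2]{Ng}. We prove all of it except a rate of convergence inside the device, which we show to be false.

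\section{Folded media}\label{sect-fold}

For $u=(u_1,u_2)$ with values in $\C^3\times\C^3$, set $Mu=(\nabla\times u_2,\nabla\times u_1)$. With
\[
u=(E,iH),\qquad a=\diag(\eps,\mu),\qquad f=(ij,0),
\]
system \eqref{Maxwell} reads
\begin{equation}\label{sys}
(M-ka)u=f\quad\text{in }\R^3 .
\end{equation}
A \emph{medium} is a bounded measurable function $a$, with values in the complex symmetric $6\times6$ matrices, that equals $I$ outside a ball. A \emph{source} is any compactly supported $f\in L^2(\R^3;\C^6)$. Solutions are always taken in $[H_{\loc}(\curl,\R^3)]^2$. The product $u\cdot w$ is bilinear, $\|\cdot\|_D$ is the norm of $L^2(D)$, and elements of $L^2(D)$ are extended by zero. The operator $\nabla\dive$ and $3\times3$ matrices act on $u_1$ and $u_2$ separately.

\begin{definition}\label{def-fold}
Let $\Omega_1\Subset\Omega_2\Subset\Omega_3$ be smooth bounded open subsets of $\R^3$, and set $S=\Omega_2\setminus\overline\Omega_1$. A \emph{folding map} is a continuous map $\Phi:\R^3\to\R^3$ that is the identity outside $\Omega_2$, a diffeomorphism from $S$ onto $\Omega_3\setminus\overline\Omega_2$, and an orientation preserving diffeomorphism from $\Omega_1$ onto $\Omega_3$. The diffeomorphisms and their inverses are $C^1$ up to the boundary. With $J=\nabla\Phi$, the pull-backs of a field $w$ and of a medium $\hat a$ are
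\[
\Phi^*w=J^T(w\circ\Phi),\qquad \Phi^*\hat a=(\det J)\,J^{-1}(\hat a\circ\Phi)J^{-T}.
\]
\end{definition}

\begin{theorem}\label{thm-fold}
Let $\Phi$ be a folding map with $\R^3\setminus\overline\Omega_3$ connected, and let $\hat a$ be a real, uniformly elliptic medium equal to $I$ outside $\Omega_3$. Set $a_\delta=\Phi^*\hat a+i\delta\one_SI$. Let $\overline\Omega_3\subset B_R$, $D=B_R\setminus\overline\Omega_3$, $f\in L^2(D)$, and $\delta>0$. The equations
\[
(M-ka_\delta)u_\delta=f,\qquad (M-k\hat a)\hat u=f
\]
have outgoing solutions, which are unique outside $\Omega_3$, and
\[
\|u_\delta-\hat u\|_{H(\curl,D)}\le C\delta\|f\|_D
\]
with $C$ independent of $\delta$ and $f$.
\end{theorem}

\subsection{Some useful lemmas}

We use the following textbook facts about the equation $Mu=ku$ in vacuum \cite[Chapters 2 and 6]{CK}. Its solutions are real analytic. An outgoing solution outside a ball satisfies $u=O(1/r)$ and both Silver--M\"uller conditions, which in our notation read
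\begin{equation}\label{SM}
(\nu\times u_2,\nu\times u_1)=-iu+O(r^{-2}),\qquad \nu=x/r .
\end{equation}
If moreover $\int_{\partial B_r}|u|^2\to0$ as $r\to\infty$, then $u=0$ outside that ball (Rellich's lemma). Finally, let $\Gamma_k(x)=e^{ik|x|}/(4\pi|x|)$. The field radiated by a source $h$,
\[
\cG h=(M+k+k^{-1}\nabla\dive)(\Gamma_k*h),
\]
is outgoing. It solves $(M-k)\cG h=h$, because $(M-k)(M+k+k^{-1}\nabla\dive)=-\Delta-k^2$.

The first lemma records reciprocity and the energy balance. It requires no ellipticity.

\begin{lemma}\label{lem-Green}
Let $a$ be a medium, $f,g$ sources, and $u,w$ outgoing solutions of $(M-ka)u=f$ and $(M-ka)w=g$. Then
\begin{gather}
\int f\cdot w=\int u\cdot g,\label{reciprocity}\\
\im\int f\cdot\bar u+k\int(\im a)u\cdot\bar u=-\frac12\lim_{r\to\infty}\int_{\partial B_r}|u|^2\le0 .\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
Integration by parts and \eqref{SM} give, as $r\to\infty$,
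\[
\int_{B_r}(Mu\cdot w-u\cdot Mw)=\int_{\partial B_r}(\nu\times u_2,\nu\times u_1)\cdot w=-i\int_{\partial B_r}u\cdot w+o(1).
\]
The first integral is antisymmetric in $(u,w)$ and the last is symmetric, so both tend to zero. Since $a$ is symmetric, this is \eqref{reciprocity}. The same display holds with $\bar u$ in place of $w$. Its left side is then $2i\im\int_{B_r}(f+kau)\cdot\bar u$, which gives \eqref{energy}.
\end{proof}

The second lemma provides the solutions. Let $\cZ(a)$ be the space of outgoing solutions of $(M-ka)z=0$.

\begin{lemma}\label{lem-exist}
Let $\Omega\Subset B_R$ be open with $\R^3\setminus\overline\Omega$ connected. Let $a$ be a medium equal to $I$ outside $\overline\Omega$ such that $\im a\ge0$ and $\re a+t\im a\ge cI$ for some constants $t\ge0$ and $c>0$.
\begin{enumerate}
\item[(i)] Every $z\in\cZ(a)$ vanishes outside $\overline\Omega$ and satisfies $(\im a)z\cdot\bar z=0$ a.e.
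\item[(ii)] If $f\in L^2(B_R)$ and $\int f\cdot z=0$ for all $z\in\cZ(a)$, then \eqref{sys} has an outgoing solution with $\|u\|_{B_R}\le C\|f\|_{B_R}$, where $C$ is independent of $f$. In particular, this holds if $f=0$ in $\overline\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $f=0$ the left side of \eqref{energy} is nonnegative, so both sides vanish. Now apply Rellich's lemma and analyticity.

(ii) Let $\Pi=-\nabla\dive\,(\Gamma_0*\cdot)$. Its symbol is $\xi\xi^T/|\xi|^2$, so it is an orthogonal projection in $L^2(\R^3;\C^6)$. The operator
\begin{equation}\label{K}
K:=k\cG+\Pi=k(M+k)(\Gamma_k*\cdot)+\nabla\dive\big((\Gamma_k-\Gamma_0)*\cdot\big)
\end{equation}
is a convolution with a locally integrable kernel, of size $O(|x|^{-2})$ at the origin. Hence $K$ is compact, and $\cG$ is bounded, on $L^2(B_R)$.

Set $V=a-I$. For $h\in L^2(B_R)$ we have $(M-ka)\cG h=Th$, where
\[
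T=I-kV\cG=(I+V\Pi)-VK .
\]
On $L^2(\R^3)=\ker\Pi\oplus\operatorname{ran}\Pi$, the operator $I+V\Pi=(I-\Pi)+a\Pi$ is triangular with diagonal entries $I$ and $\Pi a\Pi$. The latter is invertible on $\operatorname{ran}\Pi$ by the Lax--Milgram lemma, since $\re\big[(1-it)\int ap\cdot\bar p\,\big]\ge c\int|p|^2$. So $I+V\Pi$ is invertible on $L^2(\R^3)$. It does not change a function outside $B_R$, so it is also invertible on $L^2(B_R)$. Thus $T$ is a Fredholm operator on $L^2(B_R)$, and its range is closed.

Suppose that $z\in L^2(B_R)$ satisfies $\int Th\cdot z=0$ for all $h$. Since $\cG$ is symmetric by \eqref{reciprocity}, $z$ is the restriction to $B_R$ of $k\cG(Vz)$, and this field belongs to $\cZ(a)$. Hence $\int f\cdot z=0$. It follows that $f=Th$ for some $h$, and by the open mapping theorem we may choose $\|h\|_{B_R}\le C\|f\|_{B_R}$. Take $u=\cG h$.
\end{proof}

The last lemma is the usual change of variables. Since $\Phi$ is Lipschitz on all of $\R^3$, there are no transmission conditions to check.

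\begin{lemma}\label{lem-fold}
Let $\Phi$ be a folding map, $\hat a$ a medium, and $w\in[H_{\loc}(\curl,\R^3)]^2$. Then $\Phi^*w\in[H_{\loc}(\curl,\R^3)]^2$ and
\[
(M-k\Phi^*\hat a)\,\Phi^*w=(\det J)\,J^{-1}\big[(M-k\hat a)w\big]\circ\Phi .
\]
\end{lemma}

\begin{proof}
By the definition of $\Phi^*\hat a$, it suffices to show that
\begin{equation}\label{curl}
\nabla\times\Phi^*E=(\det J)\,J^{-1}(\nabla\times E)\circ\Phi\qquad\text{for }E\in H_{\loc}(\curl,\R^3).
\end{equation}
Composition with $\Phi$ is continuous on $L^2_{\loc}$, so we may assume that $E$ is smooth. For locally Lipschitz functions $p,q$ one has $\nabla\times(p\nabla q)=\nabla p\times\nabla q$ in distributions (mollify $q$). Applied to $\Phi^*E=\sum_l(E_l\circ\Phi)\nabla\Phi_l$, this gives
\[
\nabla\times\Phi^*E=\sum_{n,l}\big((\partial_nE_l)\circ\Phi\big)\,\nabla\Phi_n\times\nabla\Phi_l .
\]
This is \eqref{curl}, because the columns of $(\det J)J^{-1}$ are $\nabla\Phi_2\times\nabla\Phi_3$, $\nabla\Phi_3\times\nabla\Phi_1$, and $\nabla\Phi_1\times\nabla\Phi_2$.
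\end{proof}

\subsection{Proof of Theorem~\ref{thm-fold}}\label{sect-proof}

The medium $a_0=\Phi^*\hat a$ is real, bounded, and uniformly elliptic outside $S$. So Lemma~\ref{lem-exist}, with $\Omega=\Omega_3$, applies to $a_\delta$ (take $t$ large) as well as to $\hat a$ (take $t=0$). This gives existence, and uniqueness outside $\Omega_3$. The constant of that lemma will be used only for $\hat a$. We prove the estimate in three steps.

\medskip
\noindent\underline{Step 1: Folding.} Given $g\in L^2(D)$, let $\hat w$ be the solution of $(M-k\hat a)\hat w=g$ provided by Lemma~\ref{lem-exist}, and set $w_0=\Phi^*\hat w$. The map $\Phi$ is the identity outside $\Omega_2$ and sends $\Omega_1\cup S$ into $\Omega_3$, where $g=0$. By Lemma~\ref{lem-fold}, $w_0$ is outgoing and
\begin{equation}\label{step1}
(M-ka_0)w_0=g,\qquad w_0=\hat w\ \text{ outside }\Omega_2,\qquad \|w_0\|_S\le C\|g\|_D .
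\end{equation}
Let $u_0$ be the field obtained in this way from $g=f$. Then $u_0=\hat u$ in $D$.

\medskip
\noindent\underline{Step 2: Energy.} The difference $v=u_\delta-u_0$ is outgoing and
\begin{equation}\label{eq-v}
(M-ka_0)v=ik\delta\,\one_Su_\delta .
\end{equation}
Since $a_0$ is real, \eqref{energy} gives $\re\int_Su_\delta\cdot\overline{(u_\delta-u_0)}\le0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{step2}
\|u_\delta\|_S\le\|u_0\|_S .
\end{equation}

\medskip
\noindent\underline{Step 3: Reciprocity.} Take $g=\one_D\bar v$ in Step 1, and apply \eqref{reciprocity} to $v$ and $w_0$ in the medium $a_0$. Using \eqref{step1}--\eqref{step2}, we obtain
\[
\|v\|_D^2=\int v\cdot g=ik\delta\int_Su_\delta\cdot w_0\le k\delta\,\|u_0\|_S\|w_0\|_S\le C\delta\,\|f\|_D\|v\|_D .
\]
Hence $\|v\|_D\le C\delta\|f\|_D$. In $D$ we have $v=u_\delta-\hat u$ and $Mv=ka_0v$, so the curls obey the same bound. \qed

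\section{Proof of Theorem~\ref{thm-lens}}\label{sect-lens}

Take $\Omega_l=B_{r_l}$ for $l=1,2,3$, and define
\[
\Phi(x)=\begin{cases}
mx&\text{if }|x|\le r_1,\\
F(x)&\text{if }r_1\le|x|\le r_2,\\
x&\text{if }|x|\ge r_2 .
\end{cases}
\]
The formulas agree on the two spheres because $(r_2/r_1)^\alpha=m$. Since $r_3=mr_1$ and $|F(x)|=r_2^\alpha|x|^{1-\alpha}$, this is a folding map. Let $\hat a=\diag(\hat\eps,\hat\mu)$. In $B_{r_1}$ we have $\Phi^*\hat a(x)=m\,\hat a(mx)$, which is $\diag(\eps_O,\mu_O)$ for $|x|<r_0$ and $mI$ for $r_0<|x|<r_1$. On $F(S)=B_{r_3}\setminus\overline B_{r_2}$ we have $\hat a=I$, so $\Phi^*\hat a=F^{-1}_*I$ in $S$. Outside $B_{r_2}$, $\Phi^*\hat a=I$. Thus $a_\delta=\diag(\eps_\delta,\mu_\delta)$. As we may assume $R\ge R_0$, Theorem~\ref{thm-lens} is Theorem~\ref{thm-fold} with $f=(ij,0)$. \qed

\begin{remark}\label{rem-large}
The bound $C_R\delta^{1/2}\|j\|_{L^2}$ also holds for $\delta\ge1$. Let $\chi$ be the radial function that increases linearly from $0$ to $1$ in the layer $r_2-(r_2-r_1)/\delta<|x|<r_2$ and is constant on each side of it. Then $(M-k)(\chi u_\delta)=f+h$, where $h$ is supported in the layer and $|h|\le C\delta|u_\delta|$. The layer has volume $O(1/\delta)$, so $\|h\|_{L^1}\le C\delta^{1/2}\|f\|_D$ by \eqref{step2}. Since $\cZ(I)=\{0\}$, we have $\chi u_\delta=\cG(f+h)$, and the kernel of $\cG$ is bounded on $D\times B_{r_2}$. Hence $\|u_\delta\|_D\le C\delta^{1/2}\|f\|_D$, and the claim follows from $\|\hat u\|_D\le C\|f\|_D$ and the equations.
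\end{remark}

\section{Reflecting complementary media}\label{sect-RCM}

We now consider the general setting of \cite[Section 2]{Ng}. Let $\Omega_1\Subset\Omega_2\Subset\Omega_3$ be smooth bounded domains, $S=\Omega_2\setminus\overline\Omega_1$, and $A=\Omega_3\setminus\overline\Omega_2$. Let $a_0=\diag(\eps,\mu)$ be a real, piecewise $C^1$ medium that is uniformly elliptic outside $S$, and set $a_\delta=a_0+i\delta\one_SI$.

In \cite[Definition 1]{Ng}, the media in $S$ and $A$ are called \emph{reflecting complementary} when $F_*a_0=a_0$ in $A$ for a diffeomorphism $F:S\to A$ fixing $\partial\Omega_2$ pointwise, and two extension conditions hold. We use only the following consequences of those conditions. The complements of $\overline\Omega_2$ and $\overline\Omega_3$ are connected, and there is a diffeomorphism $\Psi:\Omega_1\to\Omega_3$ (denoted $G\circ F$ in \cite{Ng}) such that $\Psi$, $F$, and the identity form a folding map $\Phi$. Set $\hat a=\Psi_*a_0$ in $\Omega_3$ and $\hat a=a_0$ elsewhere. Let $b$ be the medium equal to $I$ in $S$ and to $a_0$ elsewhere.

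As in \cite{Ng}, we need here the unique continuation principle \cite{BCT,NW}: if $\eps,\mu$ are real, symmetric, uniformly elliptic, and piecewise $C^1$ in a connected open set, then a solution of \eqref{Maxwell} with $j=0$ in that set vanishes identically if it vanishes on a nonempty open subset. With Lemma~\ref{lem-exist}(i), it gives $\cZ(b)=\{0\}$. If $\delta>0$ and $z\in\cZ(a_\delta)$, then $z=0$ in $S$, so $z\in\cZ(b)$. If $z\in\cZ(\hat a)$, then $z=0$ outside $\Omega_3$, so $\Psi^*z$ extended by zero belongs to $\cZ(b)$. By Lemma~\ref{lem-exist}(ii), the outgoing problems for $b$, $\hat a$, and $a_\delta$ with $\delta>0$ are therefore well posed for all sources.

Let $f$ be a source vanishing in $\Omega_3$, and let $u_\delta$ and $\hat u$ be its solutions for $a_\delta$ and $\hat a$. Following \cite{Ng}, call $f$ \emph{compatible} if $(M-ka_0)U=0$ has a solution $U\in[H(\curl,A)]^2$ with the same tangential traces as $\hat u$ on $\partial\Omega_3$.

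\begin{theorem}\label{thm-RCM}
Assume that the media in $S$ and $A$ are reflecting complementary.
\begin{enumerate}
\item[a)] If $f$ is compatible, then $(M-ka_0)u_0=f$ has a unique outgoing solution. It equals $\hat u$ outside $\Omega_3$, and $u_\delta\to u_0$ in $[H(\curl,B_R)]^2$ as $\delta\to0$, for every $R$.
\item[b)] If $f$ is not compatible, then $\|u_\delta\|_S\to\infty$ as $\delta\to0$.
\item[c)] If $\hat a=a_0$ in $A$, then every such $f$ is compatible and the estimate of Theorem~\ref{thm-fold} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Step 1: The lossless equation.} This step is the reflection argument of \cite{Ng}. Let $w_1\in[H(\curl,A)]^2$ and $w_2\in[H(\curl,\Omega_3)]^2$. Say that two fields \emph{match} on a surface if their tangential traces agree there. Extend $w_1$ to a field $w\in[H(\curl,\R^3)]^2$. By Lemma~\ref{lem-fold}, $F^*w_1$ matches $w_1$ on $\partial\Omega_2$ and matches $\Psi^*w$ on $\partial\Omega_1$. By \eqref{curl}, $\Psi^*$ is an isomorphism of $H(\curl)$ spaces, and it preserves the closure of the compactly supported fields. Hence $F^*w_1$ matches $\Psi^*w_2$ on $\partial\Omega_1$ if and only if $w_1$ matches $w_2$ on $\partial\Omega_3$.

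If $f$ is compatible, it follows that
\begin{equation}\label{u0}
u_0=\hat u\ \text{ outside }\Omega_3,\qquad u_0=U\ \text{ in }A,\qquad u_0=F^*U\ \text{ in }S,\qquad u_0=\Psi^*\hat u\ \text{ in }\Omega_1
\end{equation}
is an outgoing solution of the lossless equation. Conversely, let $u$ be such a solution, and write $u=F^*w_1$ in $S$ and $u=\Psi^*w_2$ in $\Omega_1$. The field $u-w_1$ on $A$, extended by zero to $\Omega_2$, solves the homogeneous equation for $b$ in $\Omega_3$, so it vanishes. Hence $w_2$ matches $u$ on $\partial\Omega_3$, and the field equal to $w_2$ in $\Omega_3$ and to $u$ outside is $\hat u$. Thus $f$ is compatible and $u$ is given by \eqref{u0}. Finally, $U$ is unique by unique continuation in $\R^3\setminus\overline\Omega_2$.

\medskip
\noindent\underline{Step 2: The limit.} Let $\cG_b$ be the solution operator for $b$. It is bounded from $L^2(B_R)$ to $[H(\curl,B_R)]^2$ for all large $R$, and
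\begin{equation}\label{fixed}
u_\delta=\cG_b\big(f+k(a_\delta-I)\one_Su_\delta\big).
\end{equation}
If $u_{\delta_n}\rightharpoonup w$ in $L^2(S)$ with $\delta_n\to0$, then $\cG_b(f+k(a_0-I)\one_Sw)$ equals $w$ in $S$ and is therefore an outgoing lossless solution. By Step 1, $f$ is compatible and $w=u_0$ in $S$. This proves b).

If $f$ is compatible, the proof of \eqref{step2} applies unchanged and gives $\|u_\delta\|_S\le\|u_0\|_S$. So $u_\delta\to u_0$ in $L^2(S)$, first weakly and then, by this inequality, strongly. As \eqref{fixed} also holds for $\delta=0$, a) follows.

In case c) we have $a_0=\Phi^*\hat a$, and the three steps of Section~\ref{sect-proof} apply as written.
\end{proof}

Theorem 2 a) of \cite{Ng} also asserts that
\begin{equation}\label{false}
\|u_\delta-u_0\|_{H(\curl,B_R)}\le C_R\,\delta^{1/2}\|u_0\|_{S\cup B_R},
\end{equation}
with $C_R$ independent of $j$ and $\delta$. The derivation there applies the second inequality of \cite[Lemma 6]{Ng}, which requires a source supported away from the shell, to a source supported in the shell. In fact, no rate uniform in $j$ holds in the shell.

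\begin{proposition}\label{prop}
Consider the lens \eqref{lens} with $(\eps_O,\mu_O)=(mI,mI)$, and fix $R_0>r_3$. There is $c>0$ such that, for every $\delta>0$, some nonzero $j$ supported in $B_{R_0}\setminus\overline B_{r_3}$ satisfies $\|u_\delta-u_0\|_S\ge c\|j\|_{L^2}$.
\end{proposition}

For the lens, $u_0=\Phi^*\hat u$ satisfies $\|u_0\|_{S\cup B_R}\le C_R\|j\|_{L^2}$. So Proposition~\ref{prop} contradicts \eqref{false}.

\begin{proof}
Here $\hat a=I$. Let $P_n^\pm$ be the ball of radius $1/n$ centered at $(r_3\pm2/n)e_1$, and set $j_n=n^{3/2}\one_{P_n^+}e_1$ and $f_n=(ij_n,0)$. The norm $\|j_n\|_{L^2}$ is independent of $n$, while $f_n\to0$ in $L^1$ and weakly in $L^2$. Denote the corresponding solutions by $u_{\delta,n}$; thus $u_{0,n}=\Phi^*\cG f_n$.

By the compactness of \eqref{K}, $k\cG f_n+\Pi f_n\to0$ in $L^2(B_{R_0})$. The operator $\Pi$ commutes with translations and dilations, so $\|\Pi f_n\|_{P_n^-}$ is independent of $n$. It is positive, since $\Pi f_n$ is a static dipole field outside $P_n^+$. As $P_n^-\subset A=F(S)$ for large $n$, we get $\liminf_n\|u_{0,n}\|_S>0$.

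Now fix $\delta>0$. The kernel of $\cG$ is bounded between $P_n^+$ and $B_{r_2}$, uniformly in $n$, so $\cG f_n\to0$ in $L^2(B_{r_2})$. The outgoing field $u_{\delta,n}-\cG f_n$ solves the equation for $a_\delta$ with the source $k(a_\delta-I)\cG f_n$, which is supported in $\overline B_{r_2}$ and tends to zero in $L^2$. By well-posedness, $\|u_{\delta,n}\|_S\to0$. Hence $\liminf_n\|u_{\delta,n}-u_{0,n}\|_S=\liminf_n\|u_{0,n}\|_S$, a positive number independent of $\delta$.
\end{proof}

\end{document}
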